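\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{mathtools}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\KK{{\mathbb K}}
\def\DD{{\mathbb D}}
\def\Zset{{\mathbb Z}}
\def\Cset{{\mathbb C}}
\def\YY{{\mathcal Y}}
\def\OO{{\mathcal O}}
\def\UU{{\mathcal U}}
\def\SS{{\mathcal S}}
\def\g{{\mathfrak g}}
\def\n{{\mathfrak n}}
\def\p{{\mathfrak p}}
\def\rr{{\mathfrak r}}
\def\ep{\epsilon}
\def\sig{\sigma}
\def\Om{\Omega}
\def\vpi{\varpi}
\def\ol{\overline}
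\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nm}{nm}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fract}{Fract}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Fr}{Fr}

\begin{document}
\title[Noncommutative discriminants via modular vector fields]
{Noncommutative discriminants via modular vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nguyen, Trampel and Yakimov proved that the discriminant of an algebra obtained by specialization is a product of Poisson primes. We determine this product for skew Calabi--Yau families. The discriminant is the norm of a Jacobian built from Hochschild cohomology, and its Poisson brackets are given by the modular vector field and the first variation of the Nakayama automorphism. In the presence of a quantum Frobenius map and an open torus orbit of leaves, it is an explicit power of the Poisson Pfaffian. We also compute the discriminants of $q$-skew iterated Ore extensions, of all Kac--Moody quantum Schubert cell algebras at roots of unity of arbitrary order, and of the quantum groups $\UU_\ep(\g)$ and $\OO_\ep(G)$.
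\end{abstract}
\maketitle

\section{Introduction}
\subsection{}
The discriminant is a classical invariant of orders \cite{Re}. It has become a standard tool for the automorphism and cancellation problems of PI algebras \cite{CPWZ,BZ}, where it is needed in explicit form.

Nguyen, Trampel and Yakimov found a general constraint on it \cite[Theorem A]{NTY1}. Suppose that a specialization $R_\ep$ of a $\KK[q^{\pm1}]$-algebra is free of finite rank over a Poisson subalgebra $C$ of its center, and that $\KK$ has characteristic $0$. Then the discriminant $d(R_\ep/C)$ is Poisson normal, and if $C$ is factorial it is zero or a product of Poisson primes. The theorem does not say which primes occur or with what multiplicities. For quantum matrices and for quantum Schubert cell algebras of finite type at odd roots of unity, these were found in \cite{NTY1} by classifying the Poisson primes and computing in a PBW basis.

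Quantized Weyl algebras were treated in \cite{CYZ,LY}, see also \cite{AM}. The authors of \cite{NTY1} later showed that the discriminants of root of unity quantum cluster algebras are monomials in the frozen variables, again with unspecified exponents \cite{NTY2}. They deduced a formula over $\Zset[\ep]$ for the quantum Schubert cell algebras of all symmetrizable Kac--Moody algebras, when the order of $\ep$ is odd and coprime to the symmetrizing integers. Brown and Yakimov described the zero sets of discriminant ideals \cite{BY1} and extended their Poisson property to Poisson trace orders \cite{BY2}. Zhu \cite{Zh} showed that the discriminant of a skew Calabi--Yau algebra over a central Calabi--Yau subalgebra is the norm of the different of a Frobenius extension.

Our aim is to replace the constraint of \cite{NTY1} by a formula. The missing ingredient turns out to be the Nakayama automorphism of the family. We identify the different with a Jacobian which is equivariant under all derivations. Applied to hamiltonian derivations, this shows that the discriminant measures the gap between the modular vector field of $\Spec C$ and the derivative in $q$ of the Nakayama automorphism.

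\subsection{}\label{1.2}
We now state the results. Let $\KK$ be a field and $R$ a skew Calabi--Yau algebra of dimension $n$ over $\KK[q^{\pm1}]$ (Definition \ref{dCY}). Thus the Hochschild cohomology $H^n(R,R\otimes R)$ is freely generated by a class $u$ with $ua=\mu(a)u$, where $\mu$ is the Nakayama automorphism. For $\ep\in\KK^\times$ let $\sig\colon R\to R_\ep:=R/(q-\ep)R$ be the projection. If $\sig(x)$ lies in the center $Z$ of $R_\ep$, put
\begin{equation}\label{nu}
\partial_x(\sig(y)):=\sig\Big(\frac{xy-yx}{q-\ep}\Big),\qquad
\nu(x):=\sig\Big(\frac{\mu(x)-x}{q-\ep}\Big).
\end{equation}
The derivations $\partial_x$ give $Z$ the Poisson bracket $\{\sig(x),z\}=\partial_x(z)$ of \cite{Ha,DKP1}.

Represent the reduction of $u$ by a Hochschild cocycle $f$ of $R_\ep$, and let $m(a\otimes b):=ba$. The \emph{Jacobian} is the $Z$-linear map $J\colon\Om^n_Z\to R_\ep$ given by
\begin{equation}\label{Jac}
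J(dz_1\wedge\dots\wedge dz_n):=\sum_{\tau\in S_n}\sign(\tau)\,m\big(f(z_{\tau(1)},\dots,z_{\tau(n)})\big).
\end{equation}
Write $\tr$ and $\nm$ for the trace and the determinant of left multiplication over a central subalgebra $C$, and $a=_{C^\times}b$ for equality up to a unit of $C$. A \emph{volume form} is a free generator $\Om$ of $\Om^n_C$, and the divergence of a vector field $\xi$ is defined by $L_\xi\Om=\dv_\Om(\xi)\Om$. With $H_z:=\{z,\cdot\}$, the derivation $z\mapsto\dv_\Om(H_z)$ is the \emph{modular vector field}.

\begin{thmA}
Let $R$ be a skew Calabi--Yau $\KK[q^{\pm1}]$-algebra of dimension $n$. Suppose that $R_\ep$ is free of rank $N$ over a central subalgebra $C$ which is a smooth affine domain of dimension $n$ with a volume form $\Om$. Set $d_\Om:=\nm(J(\Om))$.

{\rm(i)} We have $d(R_\ep/C)=_{C^\times}d_\Om$.

{\rm(ii)} If $C$ is a Poisson subalgebra of $Z$, then for all $z\in C$ and $x\in\sig^{-1}(z)$,
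\begin{equation}\label{main}
\{z,d_\Om\}=\big(N\dv_\Om(H_z)-\tr\nu(x)\big)\,d_\Om.
\end{equation}

{\rm(iii)} Let $\KK$ have characteristic $0$. Then $d_\Om\ne0$. For a height one prime $\p$ of $C$, let $s_\p$ be the dimension of the semisimple quotient of $R_\ep\otimes_C\Fract(C/\p)$. The modified discriminant ideals satisfy
\[
v_\p\big(MD_k(R_\ep/C)\big)=\max(0,k-s_\p),\qquad 1\le k\le N.
\]
In particular $v_\p(d_\Om)=N-s_\p<N$.
\end{thmA}

The right hand side of \eqref{main} involves no basis of $R_\ep$. In characteristic $0$ the equation determines the discriminant, multiplicities included, up to a rational Casimir function. Part (i) needs neither a Poisson subalgebra nor characteristic $0$. Some hypothesis beyond those of \cite{NTY1} is unavoidable, because the Poisson algebra $C$ and the rank $N$ do not determine the discriminant (Example \ref{ecusp}).

For commutative algebras, part (i) is Tate's description of the trace by the Jacobian \cite[Appendix]{MR}. Given \cite{Zh}, its new content is the formula \eqref{Jac} for the different. When $R_\ep=C$, part (ii) says that the modular vector field is the semiclassical limit of the Nakayama automorphism, a relation that goes back to Dolgushev \cite{Do}. Part (iii) comes from the classical theory of hereditary orders.

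Equation \eqref{main} can be solved in closed form under the following conditions.
\begin{enumerate}
\item[(F1)] $R$ is graded by a lattice $\Gamma$ with $\deg q=0$, the class $u$ is homogeneous, and $\mu$ acts in degree $\alpha$ by $q^{\kappa(\alpha)}$ for some $\kappa\in\Hom(\Gamma,\Zset)$.
\item[(F2)] $A:=R/(q-1)R$ is a smooth commutative affine domain of dimension $n$. Its hamiltonian fields, together with the Euler fields $E_\lambda$ for $\lambda\in\Hom(\Gamma,\Zset)$, span the generic tangent space. Here $E_\lambda$ acts in degree $\alpha$ by $\lambda(\alpha)$.
\item[(F3)] $\ep^l=1$, and there is an algebra embedding $\Fr\colon A\to Z$ which multiplies degrees by $l$ and satisfies $\{\Fr a,\Fr b\}=l^2\ep^{-1}\Fr\{a,b\}$. The algebra $R_\ep$ is free of rank $N$ over $C:=\Fr(A)$.
\end{enumerate}
We will see that $A$ then has a volume form $\Om$. Let $\pi$ be its Poisson bivector, of generic rank $2r$. By (F2) we can choose Euler fields so that the \emph{Poisson Pfaffian} of Lu and Mouquin \cite{LM},
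\begin{equation}\label{Pf}
\Pf:=\langle\pi^r\wedge E_{\lambda_1}\wedge\dots\wedge E_{\lambda_{n-2r}},\Om\rangle\in A,
\end{equation}
is nonzero.

\begin{thmB}
Let $\KK$ have characteristic $0$ and let $R$ be a skew Calabi--Yau $\KK[q^{\pm1}]$-algebra of dimension $n$ satisfying {\rm(F1)--(F3)}. Then
\[
d(R_\ep/C)^l=_{C^\times}\Fr(\Pf)^{N(l-1)}.
\]
In particular, if $N=l^n$, then $d(R_\ep/C)=_{C^\times}\Fr(\Pf)^{l^{n-1}(l-1)}$.
\end{thmB}

Thus the discriminant is obtained from the classical Poisson bracket, with no classification of Poisson primes. This explains the uniform exponent $l^{n-1}(l-1)$ in \cite{NTY1}. There is a parallel with the Frobenius splittings constructed from Poisson Pfaffians in \cite{PY}.

At even roots of unity the $l$-th powers of the PBW generators need not generate a Poisson subalgebra \cite[\S4.2]{NTY1}. In Theorem \ref{tOre} we compute the discriminant directly for all $q$-skew iterated Ore extensions with central powers of the generators, of exponents nonzero in the base domain. This removes every restriction on $l$ from \cite[Theorems B and C]{NTY1} and \cite[Theorem C]{NTY2}.

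Let $\g$ be a symmetrizable Kac--Moody algebra with $(\alpha_i,\alpha_i)=2d_i$, and let $w=s_{i_1}\cdots s_{i_n}$ be a reduced expression with support $\SS(w)$. Let $A_\ep(w)$ be the specialization to $\Zset[\ep]$ of the dual canonical form of the quantum Schubert cell algebra. Denote its dual root vectors by $x_1,\dots,x_n$ and its unipotent quantum minors by $D_{\vpi_i,w\vpi_i}$.

\begin{thmC}
Let $l$ be any positive integer, $\ep\in\Cset$ a primitive $l$-th root of unity, and $m_i:=l/\gcd(l,2d_i)$. The elements $z_k:=x_k^l$ are central in $A_\ep(w)$. The discriminant of $A_\ep(w)$ over $\Zset[\ep][z_1,\dots,z_n]$ equals, up to a unit of $\Zset[\ep]$,
\[
l^{nl^n}\prod_{k=1}^n z_k^{\,l^{n-1}(l-m_{i_k})}\prod_{i\in\SS(w)}\nm(D_{\vpi_i,w\vpi_i})^{m_i-1}.
\]
\end{thmC}

If $l$ is odd and coprime to all $d_i$, the first product disappears and we recover \cite[Theorem C]{NTY2}. If $l$ is even, every $z_k$ divides the discriminant.

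Finally, we treat two families which were named as future work in \cite{NTY1} and for which we know no published formula. Let $G$ be a simply connected simple complex group with Lie algebra $\g$, maximal torus $T$, roots $\Phi$ and Weyl group $W$. An integer $l>1$ is \emph{good} if it is odd and prime to the $d_i$ and to the coefficients of the highest root. The generalized minors on $G$ are denoted by $\Delta_{u\lambda,v\lambda}$, and $\varphi\colon G^*\to T/W$ is the map of \cite{DKP1} recalled in \S\ref{6.2}.

\begin{thmD}
Let $l$ be good, $\ep$ a primitive $l$-th root of unity, and $L:=l^{\dim G-1}(l-1)$. Up to units,
\begin{align*}
d\big(\OO_\ep(G)/\Cset[G]\big)&=\prod_i\big(\Delta_{\vpi_i,w_0\vpi_i}\Delta_{w_0\vpi_i,\vpi_i}\big)^L,\\
d\big(\UU_\ep(\g)/\Cset[G^*]\big)&=\varphi^*\Big(\prod_{\alpha\in\Phi}(1-e^\alpha)\Big)^{L/2},
\end{align*}
where $\UU_\ep(\g)$ is the simply connected De Concini--Kac form.
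\end{thmD}

Section \ref{s2} collects preliminaries, and Theorems A and B are proved in Section \ref{s3}. Section \ref{s4} treats iterated Ore extensions and uses no homological algebra. Theorem C is deduced from it in Section \ref{s5}. Theorem D is proved in Section \ref{s6} by combining the valuation formula behind Theorem A (iii) with the known representation theory of these algebras.

Algebras are unital. Derivations and unadorned tensor products are taken over the base ring.

\section{Discriminants and Calabi--Yau families}\label{s2}
Here we recall the facts on traces, hereditary orders and Hochschild cohomology that will be needed, and we compute the action of hamiltonian derivations on the class $u$.

\subsection{}
Let $S$ be an algebra over a commutative ring $C$ with a basis $\YY=\{y_1,\dots,y_N\}$. Put $d(\YY):=\det[\tr(y_iy_j)]$. Its class up to units is $d(S/C)$. The ideal $MD_k(S/C)$ is generated by the $k\times k$ minors of the Gram matrix $[\tr(y_iy_j)]$.

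A $C$-linear map $\phi\colon S\to C$ is a \emph{Frobenius form} if the pairing $(a,b)\mapsto\phi(ab)$ is perfect. If $\phi(y_i^\vee y_j)=\delta_{ij}$, the element $\omega:=\sum_i y_i^\vee y_i$ is called its \emph{different}. Part (i) below is well known, cf.\ \cite[Lemma 1.8]{Zh}.

\begin{lemma}\label{lnorm}
{\rm(i)} If $\omega$ is the different of a Frobenius form, then $d(S/C)=_{C^\times}\nm(\omega)$.

{\rm(ii)} Let $D$ be a derivation of $S$ with $D(C)\subseteq C$. If $D(a)=ga$ for some $a,g\in S$, then $D(\nm a)=\tr(g)\nm(a)$.
\end{lemma}
\begin{proof}
(i) Right multiplication by $s$ has trace $\sum_i\phi(y_i^\vee y_is)=\phi(\omega s)$. It is adjoint to left multiplication by $s$, so $\tr(s)=\phi(\omega s)$. Hence $d(\YY)=\nm(\omega)\det[\phi(y_iy_j)]$, and the last factor is a unit.

(ii) Let $M_a$ be the matrix of left multiplication by $a$, and let $b$ be the matrix whose columns are the coordinates of the $D(y_j)$. The Leibniz rule gives $D(M_a)+[b,M_a]=M_gM_a$. Multiply by the adjugate of $M_a$ and take traces. The commutator contributes $0$, and the claim follows from Jacobi's formula for $D(\det M_a)$.
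\end{proof}

\subsection{}
The next statement is a form of Dedekind's theorem on tame ramification, see \cite{Re} for the theory behind it.

\begin{proposition}\label{pher}
Let $\OO$ be a discrete valuation ring with uniformizer $p$ and residue field of characteristic $0$. Let $S$ be a hereditary $\OO$-order of rank $N$ in a semisimple algebra, with radical $\rr$, and put $s:=\dim_{\OO/p}S/\rr$. The Gram matrix of $\tr$ has $s$ elementary divisors equal to $1$ and $N-s$ equal to $p$.
\end{proposition}
\begin{proof}
We may complete $\OO$. Let $S^\sharp$ be the lattice dual to $S$ under the trace form. In characteristic $0$ the kernel of the trace form of $S/pS$ is its radical, so $pS^\sharp\cap S=\rr$.

Suppose that $pS^\sharp\neq\rr$. The finite length left module $pS^\sharp/\rr$ has nonzero socle, so there is $a\in pS^\sharp\setminus\rr$ with $\rr a\subseteq\rr$. The radical of a hereditary order is invertible \cite[\S\S39--40]{Re}. Hence $a\in S$, and so $a\in\rr$, a contradiction. Therefore the cokernel $S^\sharp/S$ of the Gram matrix is isomorphic to $\rr/pS$, which is killed by $p$ and has dimension $N-s$.
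\end{proof}

\subsection{}\label{2.3}
Let $R$ be an algebra which is free as a module over its base ring $\Lambda$; for us $\Lambda$ is a field or $\KK[q^{\pm1}]$. We compute $H^i(R,R\otimes R)$ with Hochschild cochains for the \emph{outer} bimodule structure $a(x\otimes y)b=ax\otimes yb$. The \emph{inner} structure $a*(x\otimes y)*b=xb\otimes ay$ makes these groups $R$-bimodules.

\begin{definition}[cf.\ \cite{RRZ}]\label{dCY}
The algebra $R$ is \emph{skew Calabi--Yau of dimension $n$} over $\Lambda$ if it has a finite resolution by finitely generated projective $R\otimes R^{\rm op}$-modules, $H^i(R,R\otimes R)=0$ for $i\ne n$, and $U(R):=H^n(R,R\otimes R)$ contains an element $u$ which is a basis on both sides. We fix $u$ and define $\mu$ by $ua=\mu(a)u$. In the graded case, $u$ is called homogeneous if it is represented by a homogeneous cocycle.
\end{definition}

A derivation $D$ of $R$ acts on cochains by
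\[
(L_Df)(a_1,\dots,a_n):=(D\otimes1+1\otimes D)f(a_1,\dots,a_n)-\sum_if(a_1,\dots,Da_i,\dots,a_n).
\]
This commutes with the differential, so $L_D$ acts on $U(R)$. For inner derivations we have
\begin{equation}\label{inner}
L_{\ad x}(v)=xv-vx,\qquad v\in U(R).
\end{equation}
Indeed, $\ad x\otimes1+1\otimes\ad x$ is the sum of the outer and the inner commutator with $x$. The inner one gives the right hand side of \eqref{inner}. What remains of $L_{\ad x}$ is null homotopic, by the usual homotopy
\[
(hf)(a_1,\dots,a_{n-1})=\sum_{i=0}^{n-1}(-1)^if(a_1,\dots,a_i,x,a_{i+1},\dots,a_{n-1}).
\]

\begin{proposition}\label{pspec}
Let $R$ be skew Calabi--Yau of dimension $n$ over $\KK[q^{\pm1}]$. Then $R_\ep$ is skew Calabi--Yau of dimension $n$ over $\KK$, and the reduction $\ol u$ of $u$ is a basis of $U(R_\ep)$. If $\sig(x)$ is central, then $\mu(x)-x\in(q-\ep)R$ and
\[
L_{\partial_x}\ol u=-\nu(x)\,\ol u.
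\]
\end{proposition}
\begin{proof}
Put $\hbar:=q-\ep$. A finite projective bimodule resolution of $R$ splits over $\KK[q^{\pm1}]$, so it reduces to one of $R_\ep$. Since $R$ is free over the base, $\hbar$ is injective on the cochain complex of $R$, and the quotient is the cochain complex of $R_\ep$. It is also injective on $U(R)\cong R$. The long exact sequence now gives the vanishing in degrees $i\ne n$ and $U(R_\ep)=U(R)/\hbar U(R)$.

The map $D:=\hbar^{-1}\ad x$ is a derivation of $R$ which reduces to $\partial_x$. Write $L_Du=gu$ with $g\in R$. By \eqref{inner}, $\hbar gu=xu-ux=(x-\mu(x))u$. Thus $\mu(x)-x=-\hbar g$, and we reduce modulo $\hbar$.
\end{proof}

Iterated Ore extensions of a field are skew Calabi--Yau of dimension equal to their length \cite{LWW}. The following consequence covers quantum matrices and all quantum Schubert cell algebras.

\begin{lemma}\label{lfam}
Let $R$ be a $\Gamma$-graded iterated Ore extension of $\KK[q^{\pm1}]$ in $n$ homogeneous generators, and suppose that some homomorphism $\Gamma\to\Zset$ is positive on their degrees. Then $R$ is skew Calabi--Yau of dimension $n$, with $u$ homogeneous.
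\end{lemma}
\begin{proof}
The ring $R\otimes R^{\rm op}$ is noetherian of finite global dimension. So the required resolution exists and can be chosen graded. The modules $U^i:=H^i(R,R\otimes R)$ are then graded and bounded below, with components finitely generated over $\KK[q^{\pm1}]$.

For each prime $p\in\KK[q^{\pm1}]$, apply \cite{LWW} to $R/pR$. The long exact sequence gives $U^i=pU^i$ for $i\ne n$ and all $p$, so these modules vanish. It also shows that $U^n$ is torsion free with $U^n/pU^n=U(R/pR)$. The lowest component of $U^n$ is therefore free of rank one. A generator of it is a basis of $U^n$ on both sides modulo every $p$, hence a basis of $U^n$.
\end{proof}

\section{General theorems on Jacobians and discriminants}\label{s3}
We first study the Jacobian of a single skew Calabi--Yau algebra. Theorem A follows by specialization. Theorem B is obtained by applying Theorem A at both $q=1$ and $q=\ep$.

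\subsection{}\label{3.1}
For a commutative $\KK$-algebra $Z$ and a $Z$-module $M$, viewed as a symmetric bimodule, antisymmetrization of cocycles gives a natural map
\[
\alt\colon H^n(Z,M)\to\Hom_Z(\Om^n_Z,M).
\]
It is bijective if $Z$ is smooth, by the Hochschild--Kostant--Rosenberg theorem \cite[\S\S1.3, 3.4]{Lo}.

Let $S$ be skew Calabi--Yau of dimension $n$ over $\KK$, with center $Z$. The map $m\colon S\otimes S\to S$, $a\otimes b\mapsto ba$, is a map of $Z$-bimodules for the outer structure and of $S$-bimodules for the inner one. For $v\in U(S)$ let $J_v\in\Hom_Z(\Om^n_Z,S)$ be obtained by restricting $v$ to $Z$ and applying $m$ and $\alt$. Then $J_{avb}=aJ_vb$, and $J:=J_u$ is the map \eqref{Jac}.

\begin{theorem}\label{tJac}
{\rm(i)} If $D$ is a derivation of $S$ and $L_Du=gu$, then
\[
D(J(\eta))=J(L_D\eta)+gJ(\eta),\qquad\eta\in\Om^n_Z.
\]

{\rm(ii)} Suppose that $S$ is free of finite rank over a smooth affine domain $C\subseteq Z$ of dimension $n$. For every volume form $\Om$ of $C$, the element $J(\Om)$ is the different of a Frobenius form $S\to C$.

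{\rm(iii)} If $S$ is itself a smooth commutative affine domain of dimension $n$, then it has a volume form $\Om$ with $J(\Om)=1$.
\end{theorem}
\begin{proof}
(i) The derivation $D$ preserves $Z$, and $m\circ(D\otimes1+1\otimes D)=D\circ m$. Antisymmetrizing the definition of $L_D$ gives $J_{L_Dv}(\eta)=D(J_v(\eta))-J_v(L_D\eta)$. Take $v=u$.

(ii) and (iii). Put $C^e:=C\otimes C$, $E:=S\otimes S^{\rm op}$ and $\ol E:=E\otimes_{C^e}C=S\otimes_CS^{\rm op}$. Since $E$ is free over $C^e$, we have $\Ext^j_E(\ol E,-)=H^j(C,-)$. The change of rings spectral sequence \cite[Ch.~XVI]{CE} reads
\[
\Ext^i_{\ol E}\big(S,H^j(C,S\otimes S)\big)\Longrightarrow H^{i+j}(S,S\otimes S),
\]
and its edge map is the restriction of cocycles to $C$.

The diagonal of $\Spec C$ is a regular embedding of codimension $n$, and $S\otimes S$ is free over $C^e$. Hence $H^j(C,S\otimes S)=0$ for $j\ne n$. The functor $H^n(C,-)$ is right exact and equals $H^n(C,C^e)\otimes_{C^e}-$, where $H^n(C,C^e)$ is killed by the ideal of the diagonal. So the natural maps
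\[
H^n(C,S\otimes S)\longrightarrow H^n(C,S\otimes_CS)\xrightarrow{\ \alt\ }\Hom_C(\Om^n_C,S\otimes_CS)
\]
are bijective. By naturality they commute with the outer and the inner actions of $S$. The spectral sequence collapses to
\begin{equation}\label{collapse}
H^{n+i}(S,S\otimes S)\cong\Ext^i_{\ol E}\big(S,\Hom_C(\Om^n_C,S\otimes_CS)\big).
\end{equation}
If $S=C$, the case $i=0$ says that $J$ is a basis of $\Hom_C(\Om^n_C,C)$. This proves (iii).

In general, trivialize $\Om^n_C$ by $\Om$. For $i=0$, the isomorphism \eqref{collapse} sends $u$ to an element $e=\sum_iy_i\otimes b_i$ of $S\otimes_CS$ which commutes with the outer action. Here $\{y_i\}$ is a $C$-basis of $S$. By construction,
\begin{equation}\label{Je}
J(\Om)=\sum_ib_iy_i.
\end{equation}

Let $S^*:=\Hom_C(S,C)$, a left $S$-module by $(s\phi)(t)=\phi(ts)$. Sending $a\otimes b$ to the map $\phi\mapsto a\phi(b)$ identifies the outer bimodule $S\otimes_CS$ with $\Hom_C(S^*,S)$. As $S$ and $S^*$ are $C$-projective, \cite[IX.4]{CE} turns \eqref{collapse} into
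\[
H^{n+i}(S,S\otimes S)\cong\Ext^i_S(S^*,S).
\]
Thus $\Ext^i_S(S^*,S)=0$ for $i>0$. The ring $S$ is noetherian, and it has finite global dimension because it has a finite projective bimodule resolution. It follows that $S^*$ is projective.

The right action on $U(S)$ corresponds to right multiplication of the values of maps $S^*\to S$. Since $u$ is a right basis, $e$ is a basis of the right module $\Hom_S(S^*,S)$. In other words, the $S$-dual of $e\colon S^*\to S$ is bijective. Both modules are finitely generated projective, so $e$ is bijective.

Put $\phi:=e^{-1}(1)$. Then $e(s\phi)=s$, so $s\mapsto s\phi$ is bijective and $\phi$ is a Frobenius form. From $y_j=e(y_j\phi)=\sum_iy_i\phi(b_iy_j)$ we get $b_i=y_i^\vee$. Now \eqref{Je} gives (ii).
\end{proof}

Part (i) holds on the whole center. It therefore describes the evolution of $J(\Om)$ under hamiltonian derivations even when $C$ is not a Poisson subalgebra.

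\subsection{}
\emph{Proof of Theorem A.} By Proposition \ref{pspec}, Theorem \ref{tJac} applies to $S:=R_\ep$. Part (i) follows from Theorem \ref{tJac} (ii) and Lemma \ref{lnorm} (i).

Let $D$ be a derivation of $S$ which preserves $C$, and write $L_D\ol u=g\ol u$. Theorem \ref{tJac} (i) gives $D(J(\Om))=(\dv_\Om(D|_C)+g)J(\Om)$. By Lemma \ref{lnorm} (ii),
\begin{equation}\label{Dd}
D(d_\Om)=\big(N\dv_\Om(D|_C)+\tr g\big)\,d_\Om.
\end{equation}
For $D=\partial_x$ we have $g=-\nu(x)$ by Proposition \ref{pspec}. This is part (ii).

For (iii), the algebra $S\otimes_C\Fract C$ is Frobenius and has finite global dimension, so it is semisimple. In characteristic $0$ its trace form is nondegenerate, whence $d_\Om\neq0$. Let $\OO:=C_\p$. The Frobenius form identifies $S_\p$ with $\Hom_\OO(S_\p,\OO)$. So every left ideal $I$ of $S_\p$ satisfies
\[
\Ext^i_{S_\p}(I,S_\p)=\Ext^i_\OO(I,\OO)=0,\qquad i>0.
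\]
Having finite projective dimension, $I$ is projective. Thus $S_\p$ is hereditary, and Proposition \ref{pher} gives the valuations of the ideals of minors of the Gram matrix. \qed

\begin{example}\label{ecusp}
Let $\KK$ have characteristic $0$, let $R$ be the quantum plane $x_1x_2=qx_2x_1$, and let $\ep$ have order $l\ge2$. Put $z_i:=\sig(x_i)^l$, $C:=\KK[z_1,z_2]$ and $\Om:=dz_1\wedge dz_2$. Then $N=l^2$, $\{z_1,z_2\}=l^2\ep^{-1}z_1z_2$, $\mu(x_1)=qx_1$ and $\mu(x_2)=q^{-1}x_2$. Equation \eqref{main} becomes
\[
\{z_1,d_\Om\}=l^2(l^2-l)\ep^{-1}z_1d_\Om,\qquad\{z_2,d_\Om\}=-l^2(l^2-l)\ep^{-1}z_2d_\Om.
\]
Its solutions are the scalar multiples of $(z_1z_2)^{l(l-1)}$.

Now let $R'\subset R$ be generated by $x_1^2$, $x_1^3$ and $x_2$. Then $R'_\ep$ is free of the same rank over the same Poisson algebra $C$. A basis is obtained from the monomial basis of $R_\ep$ by multiplying the $l$ elements $x_1x_2^j$ by $z_1$. So the discriminant is $z_1^{l(l+1)}z_2^{l(l-1)}$. This family satisfies the hypotheses of \cite[Theorem A]{NTY1}, and the exponent of $z_1$ exceeds $N$.
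\end{example}

\subsection{}
In this subsection $\KK$ has characteristic $0$. We need the standard invariance property of the Pfaffian.

\begin{lemma}\label{lPf}
Let $A$ be a smooth $\Gamma$-graded affine Poisson domain with a bracket of degree $0$, and define $\Pf$ by \eqref{Pf}. If $\xi$ is an Euler field or the hamiltonian field of a homogeneous element, then $\xi(\Pf)=\dv_\Om(\xi)\Pf$.
\end{lemma}
\begin{proof}
It suffices to show that $L_\xi$ kills $\pi^r\wedge E_{\lambda_1}\wedge\dots\wedge E_{\lambda_{n-2r}}$. Euler fields preserve $\pi$ and commute with each other. For $a$ of degree $\alpha$ we have $L_{H_a}\pi=0$ and $[H_a,E_\lambda]=-\lambda(\alpha)H_a$. Finally $\pi^r\wedge H_a=0$, as one sees by contracting $\pi^{r+1}=0$ with $da$.
\end{proof}

\noindent\emph{Proof of Theorem B.} Let $\gamma:=\deg u$. The Euler derivation $E_\lambda$ of any specialization of $R$ satisfies $L_{E_\lambda}\ol u=\lambda(\gamma)\ol u$.

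First specialize at $q=1$. By Theorem \ref{tJac} (iii), $A$ has a volume form $\Om$ with $J(\Om)=1$. Apply \eqref{main} and \eqref{Dd} with $N=1$ and $d_\Om=1$, using homogeneous lifts and (F1). For $a\in A$ of degree $\alpha$ this gives
\begin{equation}\label{at1}
\dv_\Om(H_a)=\kappa(\alpha)a,\qquad\dv_\Om(E_\lambda)=-\lambda(\gamma).
\end{equation}

Next specialize at $q=\ep$, with the volume form $\Fr(\Om)$ on $C$. Write $d_{\Fr(\Om)}=\Fr(h)$, where $h\in A$ is nonzero by Theorem A (iii). The element $z:=\Fr(a)$ has degree $l\alpha$. For a homogeneous lift $x$ of it,
\[
\nu(x)=\frac{q^{l\kappa(\alpha)}-1}{q-\ep}\bigg|_{q=\ep}z=l\ep^{-1}\kappa(\alpha)z.
\]
By (F3), the fields $H_z$ and $E_\lambda$ on $C$ correspond under $\Fr$ to $l^2\ep^{-1}H_a$ and $lE_\lambda$ on $A$. So \eqref{main}, \eqref{Dd} and \eqref{at1} give
\[
l^2H_a(h)=N(l^2-l)\kappa(\alpha)ah,\qquad lE_\lambda(h)=N(1-l)\lambda(\gamma)h.
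\]
By \eqref{at1} again, both equations say that
\[
\xi(h)=N(1-1/l)\dv_\Om(\xi)\,h,\qquad\xi=H_a\text{ or }E_\lambda.
\]
By Lemma \ref{lPf}, all these fields kill $h^l/\Pf^{N(l-1)}$. By (F2) this rational function has zero differential, so it is algebraic over $\KK$. As $A$ is normal, it is a unit of $A$. The last assertion follows by comparing divisors. \qed

\begin{example}
For quantum $k\times k$ matrices and $\ep$ of odd order $l>2$, the Calabi--Yau property holds by Lemma \ref{lfam}, and $\mu(x_{ij})=q^{2(k+1-i-j)}x_{ij}$, see \cite{GY3}. Conditions (F2) and (F3) are contained in \cite[\S4]{NTY1}. For $k=2$ the bivector has rank $2$ and $\Pf$ is a scalar multiple of $x_{12}x_{21}(x_{11}x_{22}-x_{12}x_{21})$. Theorem B returns the case $k=2$ of \cite[Theorem B]{NTY1}.
\end{example}

Parts (ii) and (iii) of Theorem A together impose a strong restriction on Calabi--Yau families.

\begin{corollary}
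In the setting of Theorem A {\rm(ii)}, suppose that $\mu$ is the identity and that the Poisson structure of $C$ is generically nondegenerate. Then $\Spec C$ is symplectic and $d(R_\ep/C)$ is a unit.
\end{corollary}
\begin{proof}
Use the trivial grading, so that $\Pf=\langle\pi^{n/2},\Om\rangle$. By \eqref{main} and Lemma \ref{lPf}, $d_\Om/\Pf^N$ is a Casimir function. So it is algebraic over $\KK$, and hence a unit. Thus $Nv_\p(\Pf)=v_\p(d_\Om)<N$ for every height one prime $\p$, which forces $v_\p(\Pf)=0$.
\end{proof}

\section{Discriminants of iterated Ore extensions}\label{s4}
This section gives a closed formula for the discriminant of a $q$-skew iterated Ore extension, in any characteristic. The change of variables is the one used in Cauchon's method of deleting derivations \cite{Ca}; see \cite{LLR} for roots of unity. Ore extensions without skew derivations were treated in \cite{GKM}.

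\subsection{}
Let $\DD$ be a commutative domain and
\[
S=\DD[x_1][x_2;\theta_2,\delta_2]\cdots[x_n;\theta_n,\delta_n].
\]
Here $x_ka=\theta_k(a)x_k+\delta_k(a)$, the $\theta_k$ are $\DD$-algebra automorphisms, the $\delta_k$ are $\DD$-linear, $\theta_1=\mathrm{id}$ and $\delta_1=0$. For each $k$ we assume:
\begin{enumerate}
\item[(O1)] $z_k:=x_k^{l_k}$ is central in $S$, where $l_k$ is a positive integer which is nonzero in $\DD$.
\item[(O2)] $\theta_k\delta_k=q_k\delta_k\theta_k$ for some $q_k\in\DD$ with $q_k^{l_k}=1$. We denote the order of $q_k$ by $m_k$.
\end{enumerate}
Let $S_k$ be generated by $x_1,\dots,x_k$. It is free over $C_k:=\DD[z_1,\dots,z_k]$ with basis $\YY_k:=\{x_1^{a_1}\cdots x_k^{a_k}\mid0\le a_j<l_j\}$. Put $F_k:=\Fract C_k$ and $Q_k:=S_k\otimes_{C_k}F_k$, a finite dimensional division algebra over $F_k$.

By (O1), $\theta_k$ fixes $C_{k-1}$ and $\delta_k$ kills it, so both extend $F_{k-1}$-linearly to $Q_{k-1}$. Comparing leading terms in $z_ka=az_k$ gives $\theta_k^{l_k}=\mathrm{id}$.

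\begin{theorem}\label{tOre}
There exist $c_k\in Q_{k-1}$, $1\le k\le n$, such that
\begin{equation}\label{ck}
\delta_k(a)=c_ka-\theta_k(a)c_k\quad(a\in Q_{k-1}),\qquad\theta_k(c_k)=q_kc_k.
\end{equation}
For any such choice, with $t_k:=x_k-c_k$ and with norms taken from $Q_n$ to $F_n$,
\[
d(\YY_n)=\pm\prod_{k=1}^n\nm\big(l_k\,t_k^{m_k-1}x_k^{l_k-m_k}\big).
\]
\end{theorem}

The theorem is proved in \S\ref{4.3}, by splitting each Ore extension into two cyclic steps.

\subsection{}
The following lemma handles one cyclic step.

\begin{lemma}\label{lcyc}
Let $B$ be a finite dimensional division algebra over a field $F$, with a subalgebra $B_0$ and a nonzero element $t$ such that $tB_0=B_0t$, $t^m\in B_0$ and $B=\bigoplus_{i=0}^{m-1}B_0t^i$. Let $\YY_0$ be a basis of $B_0$ with $d(\YY_0)\ne0$, and put $\YY:=\{yt^i\mid y\in\YY_0,\ 0\le i<m\}$. Then
\[
d(\YY)=\pm d(\YY_0)^m\nm_B(mt^{m-1}).
\]
\end{lemma}
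\begin{proof}
Let $\theta$ be conjugation by $t$ on $B_0$. It preserves the nondegenerate form $\tr_{B_0}(ab)$, so $\det\theta=\pm1$. Left and right multiplication by an element of $B_0$ are adjoint for this form, so they have the same determinant.

The decomposition of $B$ is a $\Zset/m$-grading. Hence $\tr_B$ vanishes on $B_0t^i$ for $0<i<m$, and it equals $m\tr_{B_0}$ on $B_0$. The only nonzero blocks of the Gram matrix of $\YY$ are those with $i+j\in\{0,m\}$, and their entries are $m\tr_{B_0}(y\,\theta^i(y')\,t^{i+j})$. The block $(0,0)$ has determinant $m^{\dim B_0}d(\YY_0)$. Each of the other $m-1$ blocks has determinant $\pm m^{\dim B_0}d(\YY_0)\nm_{B_0}(t^m)$.

Finally, left multiplication by $t$ sends $yt^i$ to $\theta(y)t^{i+1}$. So $\nm_B(t)=\pm\nm_{B_0}(t^m)$, and the formula follows.
\end{proof}

\subsection{}\label{4.3}
\emph{Proof of Theorem \ref{tOre}.} We show by induction on $k$ that $c_k$ exists and that
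\begin{equation}\label{rec}
d(\YY_k)=\pm d(\YY_{k-1})^{l_k}\nm_{Q_k/F_k}\big(l_kt_k^{m_k-1}x_k^{l_k-m_k}\big)\neq0.
\end{equation}
This suffices, because $\nm_{Q_n/F_n}(a)=\nm_{Q_k/F_k}(a)^{l_{k+1}\cdots l_n}$ for $a\in Q_k$. We drop the index $k$ from $x,z,t,c,\theta,\delta,q,l,m$, and put $A:=Q_{k-1}$ and $r:=l/m$.

Since $d(\YY_{k-1})\ne0$, the algebra $A$ is separable over $F_{k-1}$. So its derivations into bimodules are inner, and $\delta(a)=c'a-\theta(a)c'$ for some $c'\in A$. In the same way $\theta^i(c')$ implements $\theta^i\delta\theta^{-i}=q^i\delta$. Therefore $c:=l^{-1}\sum_{i=0}^{l-1}q^{-i}\theta^i(c')$ satisfies \eqref{ck}.

Now let $c$ be any solution of \eqref{ck}. Then $ta=\theta(a)t$ for $a\in A$, so $A[x;\theta,\delta]=A[t;\theta]$ and $tc=qct$. As $q$ has order $m$, the $q$-binomial theorem gives
\[
v:=x^m=t^m+c^m.
\]
The elements $t$ and $c^m$ commute. The center of $A[t;\theta]$ is graded by the degree in $t$, and it contains $z=(t^m+c^m)^r$. So it contains the two top components $t^l$ and $rc^mt^{l-m}$. Since $r\ne0$ in $\DD$, the element $c^mt^{-m}$ is central in $Q_k$. Hence $v=(1+c^mt^{-m})t^m$ normalizes $A$ and commutes with $t$.

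For $0\le j<r$ and $0\le i<m$ we have
\[
v^jt^i\in x^{jm+i}+\sum_{a<jm+i}Ax^a.
\]
So the elements $yv^jt^i$, $y\in\YY_{k-1}$, form an $F_k$-basis of $Q_k$ which differs from $\YY_k$ by a unitriangular matrix. Put $A':=AF_k$ and $B_0:=\bigoplus_{j<r}A'v^j$. Then $v^r=z\in A'$ and $t^m=v-c^m\in B_0$, and $t$ normalizes $B_0$.

Apply Lemma \ref{lcyc} to $A'\subseteq B_0$ with the element $v$, and then to $B_0\subseteq Q_k$ with the element $t$. The result is
\[
d(\YY_k)=\pm\big(d(\YY_{k-1})^r\nm_{B_0}(rv^{r-1})\big)^m\nm_{Q_k}(mt^{m-1}).
\]
Since $\nm_{B_0}(b)^m=\nm_{Q_k}(b)$ for $b\in B_0$, and $v^{r-1}=x^{l-m}$, this is \eqref{rec}. \qed

\section{Discriminants of quantum Schubert cell algebras}\label{s5}
We deduce Theorem C from Theorem \ref{tOre}, and then make it explicit for $2\times2$ quantum matrices at even roots of unity.

\subsection{}
Keep the notation of Theorem C and put $\beta_k:=s_{i_1}\cdots s_{i_{k-1}}(\alpha_{i_k})$. Let $p(k)$ and $s(k)$ be the previous and the next position at which the letter $i_k$ occurs, with the values $-\infty$ and $+\infty$ if there is none.

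Let $R:=A_q(\n_+(w))_{\Zset[q^{\pm1}]}$ be the dual canonical form, and let $R_{[j,k]}$ be the subalgebra generated by $x_j,\dots,x_k$. We use the following results of Kimura \cite{Ki} and of Goodearl and Yakimov, \cite[\S5]{GY1} and \cite[\S\S6--7]{GY2}.
\begin{enumerate}
\item[(P1)] $R$ is graded by the root lattice with $\deg x_k=\beta_k$, and the ordered monomials in the $x_k$ form a basis. For a sign $e$ fixed by the conventions,
\[
x_kx_j-q^{e(\beta_j,\beta_k)}x_jx_k\in R_{[j+1,k-1]},\qquad j<k.
\]
\item[(P2)] For $j\le k$ with $i_j=i_k$ there are homogeneous elements $y_{[j,k]}\in R_{[j,k]}$ such that $y_{[k,k]}=x_k$ and, for $j<k$,
\[
y_{[j,k]}\in y_{[j,p(k)]}x_k+R_{[j,k-1]},\qquad y_{[j,k]}\in x_jy_{[s(j),k]}+R_{[j+1,k]}.
\]
\item[(P3)] $y_{[j,k]}$ commutes up to a power of $q$ with each $x_a$, $p(j)<a<s(k)$.
\item[(P4)] If $j$ and $k$ are the first and the last occurrence of $i$, then $y_{[j,k]}$ equals $D_{\vpi_i,w\vpi_i}$ up to a unit of $\Zset[q^{\pm1}]$.
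\end{enumerate}
We use the same symbols for the images of these elements in $S:=A_\ep(w)$. By (P1), $S$ is an iterated Ore extension of $\Zset[\ep]$, and in particular a domain. By (P2), all $y_{[j,k]}$ are nonzero in $S$.

\begin{lemma}\label{lcent}
The elements $x_k^l$ are central in $S$.
\end{lemma}
\begin{proof}
Fix $j$. We show by induction on $k\ge j$ that $x_j^l$ commutes with $x_k$. Let $j'$ be the least index $\ge j$ with $i_{j'}=i_k$. Then $p(j')<j<s(k)$, so $x_j^l$ commutes with $y_{[j',k]}$ by (P3). If $j'=k$ we are done. Otherwise $y_{[j',k]}=y_{[j',p(k)]}x_k+b$, where $y_{[j',p(k)]}$ and $b$ lie in the subalgebra generated by $x_j,\dots,x_{k-1}$. Both commute with $x_j^l$ by induction. Hence $y_{[j',p(k)]}[x_j^l,x_k]=0$, and so $[x_j^l,x_k]=0$.

For $k<j$ we use descending induction in the same way. One takes the largest $k'\le j$ with $i_{k'}=i_k$ and applies the second formula of (P2) to $y_{[k,k']}$.
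\end{proof}

\subsection{}
\emph{Proof of Theorem C.} Condition (O1) holds with $l_k=l$ by Lemma \ref{lcent}. The automorphism $\theta_k$ acts in degree $\gamma$ by $\ep^{e(\gamma,\beta_k)}$, and $\delta_k$ has degree $\beta_k$. So (O2) holds with $q_k=\ep^{2ed_{i_k}}$, which has order $m_{i_k}$.

Put $y_k:=y_{[j,k]}$, where $j$ is the first occurrence of $i_k$, and $y_{-\infty}:=1$. Define
\[
t_k:=y_{p(k)}^{-1}y_k,\qquad c_k:=x_k-t_k.
\]
By (P2), $c_k$ lies in $Q_{k-1}$ and is either zero or a quotient of homogeneous elements, of total degree $\beta_k$. Thus $\theta_k(c_k)=q_kc_k$.

By (P3), for $a<k$ we have $t_kx_a=\lambda x_at_k$ with $\lambda$ a power of $\ep$. Comparing the coefficients of $x_k$ gives $\lambda x_a=\theta_k(x_a)$. So $t_kb=\theta_k(b)t_k$ for all $b\in Q_{k-1}$, which is the first condition in \eqref{ck}.

Theorem \ref{tOre} now gives the discriminant as
\[
\pm l^{nl^n}\prod_{k=1}^n\nm(x_k)^{l-m_{i_k}}\nm(t_k)^{m_{i_k}-1}.
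\]
The product of the $\nm(t_k)$ over the positions with $i_k=i$ telescopes. By (P4) it equals $\nm(D_{\vpi_i,w\vpi_i})$ up to a unit of $\Zset[\ep]$. Finally $\nm(x_k)^l=z_k^{l^n}$, so $\nm(x_k)$ is $z_k^{l^{n-1}}$ times a root of unity in $\Zset[\ep]$. \qed

\begin{example}
Let $l=2m$ and consider $2\times2$ quantum matrices, with the relations of \cite[\S4.1]{NTY1}. The three minors in Theorem C are $x_{12}$, $x_{21}$ and the central element $D=x_{11}x_{22}-\ep x_{12}x_{21}$.

For the last generator $x_{22}$ we have $t=x_{11}^{-1}D$ and $c=\ep x_{11}^{-1}x_{12}x_{21}$. The identity $x_{22}^m=t^m+c^m$ gives
\[
D^m=a-(-1)^mb,\qquad a:=x_{11}^mx_{22}^m,\quad b:=x_{12}^mx_{21}^m.
\]
The elements $a$ and $b$ commute, with $a^2=z_{11}z_{22}$ and $b^2=z_{12}z_{21}$. So they generate a biquadratic extension of the field of fractions of $\Zset[\ep][z_{ij}]$, and $\nm(D)^m=(a^2-b^2)^{l^4/2}$. Up to a unit, the discriminant is therefore
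\[
l^{4l^4}(z_{11}z_{22})^{l^4/2}(z_{12}z_{21})^{l^3(l-1)}(z_{11}z_{22}-z_{12}z_{21})^{l^3(l/2-1)}.
\]
The factors $z_{11}$ and $z_{22}$ have no counterpart for odd $l$.
\end{example}

\section{Discriminants of quantum groups}\label{s6}
This section proves Theorem D. The base field is $\Cset$ and $l$ is good. We work one height one prime at a time; for a related use of codimension one arguments see \cite{CGWZ}.

\subsection{}
The algebras $S=\OO_\ep(G)$ and $S=\UU_\ep(\g)$ are maximal orders, by \cite[\S7]{DL} and \cite{DK,DP1}. They are free of rank $N=l^{\dim G}$ over $C=\Cset[G]$ and $C=\Cset[G^*]$ respectively, see \cite[Proposition 2.2]{BG} and \cite{DP1}. Their localizations at height one primes $\p$ of $C$ are maximal, hence hereditary \cite[\S\S11, 21]{Re}.

By Proposition \ref{pher}, $N-v_\p(d(S/C))$ is the rank of the trace form modulo $\p$. This is also its rank at a general closed point $g$ of the zero set of $\p$. Hence
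\begin{equation}\label{val}
v_\p(d(S/C))=N-\sum_V(\dim V)^2,
\end{equation}
where $V$ runs over the simple modules of the fiber of $S$ at $g$.

Let $S=\OO_\ep(G)$, let $r$ be the rank of $G$, and let $g\in B_+w_1B_+\cap B_-w_2B_-$. Denote by $s$ the reflection length of $w_2^{-1}w_1$. By a theorem of De Concini and Procesi (\cite{DP2}, see \cite[Theorem 2.3]{BG}), the fiber at $g$ has $l^{r-s}$ simple modules, each of dimension $l^{(\ell(w_1)+\ell(w_2)+s)/2}$.

The sum in \eqref{val} is thus $l^{r+\ell(w_1)+\ell(w_2)}$, and the exponent is the dimension of the double Bruhat cell \cite{FZ}. So $v_\p(d(S/C))$ is $0$ if the divisor meets the open cell, and it is $l^{\dim G}-l^{\dim G-1}=L$ otherwise. The complement of the open cell is the union of the zero sets of the $2r$ minors $\Delta_{\vpi_i,w_0\vpi_i}$ and $\Delta_{w_0\vpi_i,\vpi_i}$. These are pairwise nonassociate primes of $\Cset[G]$. This proves the first formula of Theorem D.

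\subsection{}\label{6.2}
Let $S=\UU_\ep(\g)$, and let $\chi\colon G\to T/W$ be the adjoint quotient. De Concini, Kac and Procesi constructed an \'etale map $\psi\colon G^*\to G$ with the following properties, where $\varphi:=\chi\psi$; see \cite{DKP1,DKP2,DP1}.
\begin{enumerate}
\item[(U1)] The spectrum of the center of $S$ is the fiber product of $\varphi$ and the map $T/W\to T/W$ induced by $t\mapsto t^l$.
\item[(U2)] If $\psi(g)$ is regular, then $S$ is Azumaya of degree $l^{|\Phi|/2}$ at all points of its center over $g$.
\end{enumerate}
The irregular elements have codimension $3$ in $G$, and $\chi$ is smooth at the regular ones \cite{St}. So at a general point $g$ of any divisor in $G^*$, the element $\psi(g)$ is regular and $\varphi$ is smooth. Write $\varphi(g)=Wt$. By (U1) and (U2), the sum in \eqref{val} equals $l^{|\Phi|}$ times the number of orbits of the stabilizer $W_t$ on the set
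\[
X:=\{t'\in T\mid t'^{\,l}=t\}.
\]
Since $G$ is simply connected, $W_t$ is generated by the reflections $s_\alpha$ with $\alpha(t)=1$, and the fixed locus of $s_\alpha$ in $T$ is $\ker\alpha$.

Put $\Delta:=\prod_{\alpha\in\Phi}(1-e^\alpha)$. It vanishes to order two along each component of $\ker\alpha$, where $T\to T/W$ has ramification index two. So $\Delta$ is reduced on $T/W$, and by smoothness $v_\p(\varphi^*\Delta)\le1$ for all $\p$.

If $v_\p(\varphi^*\Delta)=0$, then $W_t$ is trivial and there are $l^r$ orbits. In this case $v_\p(d(S/C))=0$.

If $v_\p(\varphi^*\Delta)=1$, then by smoothness $t$ is a general point of a component of some $\ker\alpha$, and $W_t=\{1,s_\alpha\}$. Since $l$ is odd and $\alpha(\alpha^\vee(\zeta))=\zeta^2$, the root $\alpha$ maps the $l$-torsion of $T$ onto the group of $l$-th roots of unity. So exactly $l^{r-1}$ points of $X$ lie in $\ker\alpha$, and there are $(l^r+l^{r-1})/2$ orbits. By \eqref{val},
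\[
v_\p(d(S/C))=l^{|\Phi|}\,\frac{l^r-l^{r-1}}2=\frac L2.
\]
As $C$ is normal, this proves the second formula of Theorem D. \qed

\begin{remark}
The function $\varphi^*\Delta$ is a Casimir of $G^*$, so no Poisson bracket can detect its exponent. This is the kind of factor that equation \eqref{main} leaves undetermined and that the valuation formula supplies.
\end{remark}

\end{document}
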